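\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[On the phase diagram of the contact process with enhancements]{On the Phase Diagram of the Contact Process with Enhancements: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K35, 82B43}
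\keywords{Contact process, edge speed, strict monotonicity}

\begin{document}

\begin{abstract}
Andjel and Rolla proved that the critical curve of the one-dimensional contact process with modified boundaries is continuous and strictly monotone, and that the critical contact process survives under any increase of the infection rate at its boundary. We give a short proof of these results. Both follow from one conditioning argument at a finite time. We need neither an invariant measure for the process seen from its boundary nor a block construction for the modified process.
\end{abstract}

\maketitle

\section{Introduction}

This note is about the contact process on $\Z$ with modified boundaries, due to Durrett and Schinazi~\cite{DS}. Infected sites recover at rate $1$. An infected site infects a neighbor at rate $\lambda_i$ if that neighbor lies between the leftmost and the rightmost infected sites, and at rate $\lambda_e$ otherwise. For $\lambda_i=\lambda_e$ this is the ordinary contact process, whose critical value we call $\lambda_c$.

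Write $\theta(\lambda_i,\lambda_e)$ for the probability that a single initial infection survives forever, and set
\[
\lambda_*^i(\lambda_e)=\inf\{\lambda:\theta(\lambda,\lambda_e)>0\},
\qquad
\lambda_*^e(\lambda_i)=\inf\{\lambda:\theta(\lambda_i,\lambda)>0\}.
\]
The first description of the phase diagram was the following.

\begin{theorem*}[\cite{DS}]
The function $\theta$ is non-decreasing in each parameter. It vanishes if $\lambda_e\leq1$ or $\lambda_i<\lambda_c$. If $\lambda_e>1$, it is positive for all large $\lambda_i$.
\end{theorem*}

The usual enhancement arguments of percolation do not apply to this oriented model. Andjel and Rolla nevertheless obtained the next three results~\cite[Theorems~3, 4 and~5]{AR}, and our purpose is to prove them more simply.

\begin{theorem}\label{thm:i}
On the interval $(1,\lambda_c]$, the function $\lambda_*^i$ is strictly decreasing.
\end{theorem}

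\begin{theorem}\label{thm:e}
On the interval $[\lambda_c,\infty)$, the function $\lambda_*^e$ is strictly decreasing.
\end{theorem}

\begin{theorem}\label{thm:crit}
We have $\lambda_*^e(\lambda_c)=\lambda_c$. In particular, $\theta(\lambda_c,\lambda_c+\varepsilon)>0$ for every $\varepsilon>0$.
\end{theorem}

\begin{corollary}\label{cor:curve}
The maps $\lambda_*^e:[\lambda_c,\infty)\to(1,\lambda_c]$ and $\lambda_*^i:(1,\lambda_c]\to[\lambda_c,\infty)$ are continuous and inverse to each other.
\end{corollary}

We also recover the stronger form of Theorem~\ref{thm:crit} given in~\cite{AR}.

\begin{theorem}\label{thm:half}
Let $\varepsilon>0$. Consider the process on $\Z_+=\{0,1,\dots\}$ in which the rightmost infected site infects its right neighbor at rate $\lambda_c+\varepsilon$ and all other infections have rate $\lambda_c$. Started from one site, it survives with positive probability.
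\end{theorem}

\begin{remark}
Theorem~6 of~\cite{AR}, on enhancements at finitely many fixed sites, is independent of the above and is not discussed here.
\end{remark}

\begin{remark}
Terra~\cite{T2} later proved extinction on the critical curve, by a block construction, and convergence of the process seen from the boundary when $\lambda_e>\lambda_i\geq\lambda_c$. Heeszel~\cite{H} proved a law of large numbers and a central limit theorem for the boundary at $(\lambda_c,\lambda_c+\varepsilon)$, with speed at least $\varepsilon$. The results of both authors in the region $\lambda_e>\lambda_i=\lambda_c$ take the survival theorem of~\cite{AR} as an input.
\end{remark}

Let us say what is borrowed and what is new. As in~\cite{AR}, we study the speed of the rightmost infected site, and we condition on the rightmost infection path. The two resulting comparisons come from~\cite[Section~4]{AR}: adding a site at the boundary is at least as good as shifting the whole configuration, and the configuration behind the boundary dominates the upper invariant measure. We prove both from scratch, the first in a conditional form. A domination behind an infection path also appears in~\cite{HS}. A finite-time version of the first comparison, triggered by a local pattern, is used for oriented percolation in~\cite{T1}. The simplification lies in how the comparisons are applied.

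First, we trade the extra boundary infections for shifts one at a time, \emph{starting from the last one}. After its last extra infection the process is attractive, so the lack of attractiveness for $\lambda_e>\lambda_i$ never matters. A short induction shows that the whole trajectory of the boundary gains a Poisson process. This replaces the invariant measure seen from the boundary (which in~\cite{AR} rests on~\cite{GP,CDS}), the computation of its speed, and the stationary sequence of restarted processes. The same comparison handles an increase of $\lambda_i$, for which~\cite{AR} uses an auxiliary process and another coupling.

Second, the other comparison bounds the speed from below in terms of a single finite time interval. Positive speed therefore survives a small decrease of the rates. This replaces the block construction of~\cite[Section~5]{AR}.

Section~\ref{sec:notation} fixes notation and lists two classical facts about the ordinary process. Section~\ref{sec:speed} states three propositions about the speed and deduces Theorems~\ref{thm:i}--\ref{thm:crit}. Section~\ref{sec:path} contains the conditioning argument, and Sections~\ref{sec:ext}, \ref{sec:int} and~\ref{sec:stable} each derive one of the propositions from it. Section~\ref{sec:half} proves Theorem~\ref{thm:half}, and Section~\ref{sec:open} lists two questions.

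\section{Notation and graphical construction}\label{sec:notation}

A configuration is a set $A\subseteq\Z$ of infected sites, and intervals of sites are intervals of integers. We write $\cR A=\sup A$, $\cL A=\inf A$, $\Z_-=(-\infty,0]$ and $\Xi A=A\cup\{\cR A+1\}$. The translate of $A$ by $k$ is $A+k$. Stochastic domination is denoted by $\succcurlyeq$.

Fix $\Lambda$ larger than all the rates being compared. For each site $x$, take independent Poisson processes on the time line $\R$: \emph{recovery marks} at rate $1$, and \emph{arrows} into $x$ from each of its two neighbors at rate $\Lambda$. Arrows carry independent labels, uniform on $[0,\Lambda]$, and an arrow is \emph{$\lambda$-open} if its label is at most $\lambda$. The recovery marks at $x$ and the arrows \emph{into} $x$ are called the \emph{marks at $x$}. Let $\omega$ be the collection of all marks.

The process $\eta^A_t$ starts from $A$ at time $0$. A recovery mark at $x$ makes $x$ healthy. An arrow into $x$ is \emph{internal} if $x$ lies between the current leftmost and rightmost infected sites, and \emph{external} otherwise. An arrow with infected source infects $x$ if it is internal and $\lambda_i$-open, or external and $\lambda_e$-open. We put $r_t=\cR\eta^{\Z_-}_t$.

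In a bounded time interval, every infinite set a.s.\ contains infinitely many sites without marks, and these sites keep their state. They cut the line into finite pieces, so the rules make sense for infinite $A$. They also show that, for $A$ non-empty and bounded above, $\cR\eta^A_t$ is determined by finitely many marks. A.s.\ none of these has label $\lambda_i$ or $\lambda_e$, hence
\begin{equation}\label{eq:local}
\text{a.s., $\cR\eta^A_t$ is unchanged by small enough changes of $(\lambda_i,\lambda_e)$.}
\end{equation}

We use two facts about the \emph{ordinary} contact process, from~\cite{DG}; see also~\cite[Section~VI.3]{L}. The first is that
\begin{equation}\label{eq:zero}
r_t/t\to0\quad\text{a.s. when }\lambda_i=\lambda_e=\lambda_c.
\end{equation}
For the second, let $\lambda>\lambda_c$, and let $\zeta$ be the state at time $0$ of the ordinary process with rate $\lambda$ started from $\Z$ at time $-\infty$. It depends only on marks at negative times, and its law is the upper invariant measure. There are $C,c>0$ such that
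\begin{equation}\label{eq:exp}
\Pb(\zeta\cap A=\emptyset)\leq Ce^{-c|A|}\quad\text{for all finite }A.
\end{equation}
(By duality, the left side is the probability of extinction starting from $A$.) We write $\hat\zeta=\{0\}\cup(\zeta\cap\Z_-)$.

\section{Asymptotic speed and survival}\label{sec:speed}

We begin with standard consequences of attractiveness.

\begin{lemma}\label{lem:basic}
The following hold in the region $0\leq\lambda_e\leq\lambda_i$.
\begin{enumerate}
\item[(a)] $\eta^A_t$ is increasing in $A$, $\lambda_i$ and $\lambda_e$.
\item[(b)] $r_t/t$ converges a.s.\ to $\alpha(\lambda_i,\lambda_e):=\inf_{n\geq1}\E r_n/n=\lim_n\E r_n/n\in[-\infty,\infty)$.
\item[(c)] $\alpha$ is continuous along sequences that are non-increasing in both parameters.
\item[(d)] If $\theta(\lambda_i,\lambda_e)>0$, then $\alpha(\lambda_i,\lambda_e)\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because an internal arrow stays internal when the configuration is enlarged.

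The variable $r_n$ is integrable: it is at least the rightmost site of $\Z_-$ with no recovery mark in $(0,n]$, and $r$ moves right by unit steps at rate $\lambda_e$. Filling $(-\infty,r_m]$ at time $m$ bounds $r_{m+n}-r_m$ above by a copy of $r_n$ independent of the past. So (b) follows from the subadditive ergodic theorem, exactly as in~\cite[Theorem~VI.2.19]{L}.

By~\eqref{eq:local} and monotone convergence, each $\E r_n$ is continuous along non-increasing sequences. Exchanging two infima gives (c).

Finally, $\eta^{\{0\}}_t\subseteq\eta^{\Z_-}_t\cap\eta^{\Z_+}_t$. If $\alpha<0$, the intersection is eventually empty by (b) and symmetry. This gives (d).
\end{proof}

The next lemma goes from speed to survival, and it allows $\lambda_e>\lambda_i$.

\begin{lemma}\label{lem:survival}
Let $\lambda=\min\{\lambda_i,\lambda_e\}>0$. Suppose that $\liminf_t r_t/t\geq v$ a.s., for a constant $v>-\alpha(\lambda_i,\lambda)$. Then, for large $n$, the event
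\[
W_n=\big\{\cR\eta^{[-n,n]}_t=\cR\eta^{(-\infty,n]}_t\text{ for all }t\geq0\big\}
\]
has positive probability, and $\theta(\lambda_i,\lambda_e)>0$. This applies in particular if $0<\lambda_e\leq\lambda_i$ and $\alpha(\lambda_i,\lambda_e)>0$.
\end{lemma}

\begin{proof}
Write $\eta=\eta^{[-n,n]}$ and $\xi=\eta^{(-\infty,n]}$, and let $\chi$ be the process with parameters $(\lambda_i,\lambda)$ started from $[-n,\infty)$. Put $\ell_t=\cL\chi_t$ and $\rho_t=\cR\xi_t$, and fix $u$ with $-\alpha(\lambda_i,\lambda)<u<v$. For large $n$, each of the events $\{\ell_t\leq ut\ \forall t\}$ and $\{\rho_t\geq ut\ \forall t\}$ has probability greater than $\frac12$. On their intersection $\ell_t\leq\rho_t$ for all $t$, and we claim that
\[
\eta_t\cap[\ell_t,\infty)=\xi_t\cap[\ell_t,\infty)\supseteq\chi_t\cap[\ell_t,\rho_t].
\]
This is true at time $0$, and it implies that $\ell_t\in\eta_t$ and $\cR\eta_t=\rho_t$. We check that each mark preserves it.
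\begin{itemize}
\item A recovery mark acts on the three processes alike and can only shrink $[\ell,\rho]$.
\item An arrow into $x>\ell$ has the same effect on $\eta$ and $\xi$. If it moves $\rho$, the new site is in $\xi$. If it infects a site $x<\rho$ in $\chi$, then it is $\lambda_i$-open with source in $\chi\cap[\ell,\rho]$, so it infects $x$ in $\xi$ too.
\item An arrow into $x\leq\ell$ matters only if it moves $\ell$. It is then $\lambda$-open with source $\ell$, so it acts on all three processes.
\end{itemize}
Hence $\Pb(W_n)>0$. On $W_n$ the process $\eta$ survives. Since $[-n,n]$ can be reached from $\{0\}$, we get $\theta>0$.
\end{proof}

The theorems rest on three propositions, proved in \S\ref{sec:ext}, \S\ref{sec:int} and \S\ref{sec:stable}, respectively.

\begin{proposition}\label{prop:ext}
Let $\lambda_e\leq\lambda_i$ and $\varepsilon>0$. The process with parameters $(\lambda_i,\lambda_e+\varepsilon)$, attractive or not, satisfies $\liminf_t r_t/t\geq\alpha(\lambda_i,\lambda_e)+\varepsilon$ a.s.
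\end{proposition}

\begin{proposition}\label{prop:int}
If $0<\lambda_e\leq\lambda_i<\lambda_i'$, then $\alpha(\lambda_i',\lambda_e)\geq\alpha(\lambda_i,\lambda_e)+q$ for some $q>0$.
\end{proposition}

\begin{proposition}\label{prop:stable}
If $\lambda_i>\lambda_c$, $0<\lambda_e\leq\lambda_i$ and $\alpha(\lambda_i,\lambda_e)>0$, then $\alpha(\lambda_i-\delta,\lambda_e-\delta)>0$ for all small $\delta>0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
By~\eqref{eq:zero}, $\alpha(\lambda_c,\lambda_c)=0$. For the parameters $(\lambda_c,\lambda_c+\varepsilon)$, Proposition~\ref{prop:ext} gives $\liminf_t r_t/t\geq\varepsilon$, so $\theta>0$ by Lemma~\ref{lem:survival}. The same proposition gives $\alpha(\lambda_c,\lambda_c-\varepsilon)\leq-\varepsilon$, so $\theta(\lambda_c,\lambda_c-\varepsilon)=0$ by Lemma~\ref{lem:basic}(d).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:i} and~\ref{thm:e}]
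Let $1<b<b'\leq\lambda_c$ and $a=\lambda_*^i(b)$, so that $\lambda_c\leq a<\infty$ by~\cite{DS}. Lemma~\ref{lem:basic}(c,d) gives $\alpha(a,b)\geq0$, and Proposition~\ref{prop:ext} then gives $\alpha(a,b')>0$. Since $\alpha(\lambda_c,b')\leq0$, we must have $a>\lambda_c$. By Proposition~\ref{prop:stable} and Lemma~\ref{lem:survival}, $\theta(a-\delta,b'-\delta)>0$ for some $\delta>0$. Hence $\lambda_*^i(b')<a$, which is Theorem~\ref{thm:i}.

Now let $\lambda_c\leq a<a'$ and $b=\lambda_*^e(a)$. Then $1\leq b\leq\lambda_c$, by~\cite{DS} and Theorem~\ref{thm:crit}. We have $\alpha(a,b)\geq0$: this is Lemma~\ref{lem:basic}(c,d) if $a>\lambda_c$, and~\eqref{eq:zero} if $a=\lambda_c$, since then $b=\lambda_c$. Proposition~\ref{prop:int} gives $\alpha(a',b)>0$. As before, $\theta(a'-\delta,b-\delta)>0$ for some $\delta>0$. Hence $\lambda_*^e(a')<b$, which is Theorem~\ref{thm:e}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:curve}]
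The maps take values in the stated intervals by the theorems and~\cite{DS}. Let $b=\lambda_*^e(a)$. By Theorem~\ref{thm:e}, $\theta(a',b)$ is positive for $a'>a$ and zero for $a'<a$, so $\lambda_*^i(b)=a$. In the same way, Theorem~\ref{thm:i} shows that $\lambda_*^e(\lambda_*^i(b))=b$ for every $b\in(1,\lambda_c]$. A monotone bijection between intervals is continuous.
\end{proof}

\section{The process behind the rightmost path}\label{sec:path}

This section contains the only conditioning argument of the paper.

\emph{Notation.} Fix $\lambda_e\leq\lambda_i$ and a finite set of times $S\subseteq(0,\infty)$. Let $\xi^S$ start from $\Z_-$ and evolve like $\eta$, except that $\Xi$ is applied at each time in $S$. We call these extra infections \emph{forced}, and we put $r^S_s=\cR\xi^S_s$. In this section we fix $t>0$ with $S\subseteq(0,t)$ and drop the superscript.

A \emph{path} is a c\`adl\`ag function $\gamma:[0,t]\to\Z$ with finitely many jumps, all of size $1$. The region to its left is $D(\gamma)=\{(x,s):0<s\leq t,\ x<\gamma_s\}$. We trace the \emph{rightmost path} $\Gamma$ backwards in time from $\Gamma_t=r_t$, by the rule
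\begin{equation}\label{eq:rule}
\Gamma_{s-}=
\begin{cases}
\Gamma_s+1&\text{if $\Gamma_s+1\in\xi_{s-}$ and it sends a $\lambda_i$-open arrow to $\Gamma_s$ at time $s$,}\\
\Gamma_s-1&\text{if this fails and $\Gamma_s\notin\xi_{s-}$,}\\
\Gamma_s&\text{otherwise.}
\end{cases}
\end{equation}
In the second case the site $\Gamma_s$ has just been infected from the left. Thus $\Gamma_s\in\xi_s$ for all $s$, and each jump of $\Gamma$ follows an arrow or a forced infection. Let $\cG_t$ be the $\sigma$-field generated by $\Gamma$, by $(r_s)_{s\leq t}$, and by the marks in $\Z\times(0,t]$ outside $D(\Gamma)$.

\begin{proposition}\label{prop:dom}
\begin{enumerate}
\item[(a)] Conditionally on $\cG_t$, we have $\Xi\xi_t\succcurlyeq\xi_t+1$.
\item[(b)] If $\hat\zeta$ is defined with a rate $\lambda\in(\lambda_c,\lambda_i]$, then $\xi_t-r_t\succcurlyeq\hat\zeta$.
\end{enumerate}
\end{proposition}

For a deterministic path $\gamma$, let $\kappa^\gamma$ be the ordinary contact process with rate $\lambda_i$, started from $\Z$, in which all sites of $[\gamma_s,\infty)$ are kept infected at each time $s$. Put
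\[
K(\gamma)=\kappa^\gamma_t\cap(-\infty,\gamma_t].
\]
This set depends only on the marks in $D(\gamma)$.

\begin{lemma}\label{lem:cond}
The conditional law of $\xi_t$ given $\cG_t$ is the law of $K(\gamma)$, evaluated at $\gamma=\Gamma$.
\end{lemma}

\begin{proof}
We make two observations on the event $\{\Gamma=\gamma\}$. As usual, we ignore the null event that two marks, or a mark and a forced infection, occur at the same time.

First, $\xi_t=K(\gamma)$. Indeed, $\xi_s$ and $\kappa^\gamma_s$ agree on $(-\infty,\gamma_s]$ for all $s$. They agree at time $0$, both always contain $\gamma_s$, and each mark in $D(\gamma)$ acts on them alike, because arrows there are internal for $\xi$.

Second, \emph{changing the marks in $D(\gamma)$ changes neither $(r_s)_{s\leq t}$ nor $\Gamma$}. To see this, we check forwards in time that $\xi_s\cap[\gamma_s,\infty)$ is unchanged. Marks in $D(\gamma)$ do not touch this set. At a time when $\gamma$ does not jump, a mark at $\gamma_s$ is not a recovery mark, so it has no effect. The effect of a mark at $x>\gamma_s$, or of a forced infection, is determined by the configuration on $[\gamma_s,\infty)$. At a jump time, $\gamma_s$ receives the infection from $\gamma_{s-}$ just as before the change. So $\xi_s\cap[\gamma_s,\infty)$ is unchanged, and hence so is $r_s$. Along $\gamma$, rule~\eqref{eq:rule} consults only the mark at $(\gamma_s,s)$ and the set $\xi_{s-}\cap[\gamma_{s-},\infty)$. It therefore produces $\gamma$ again.

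It remains to sum over $\gamma$. We use the Mecke equation~\cite[Theorem~4.4]{LP}: for a Poisson process $\omega$ with $\sigma$-finite intensity $m$ and for measurable $h\geq0$,
\[
\E\sum_{z_1,\dots,z_k\in\omega\text{ distinct}}h(z_1,\dots,z_k,\omega)
=\int\E\,h\big(z_1,\dots,z_k,\omega\cup\{z_1,\dots,z_k\}\big)\,m(dz_1)\cdots m(dz_k).
\]
Specify a path by its starting point, the times of $S$ at which it makes a forced jump, and the arrows $z_1,\dots,z_k$ that carry its other jumps. Let $\omega\cup\gamma$ denote $\omega$ with these arrows added; note that they lie outside $D(\gamma)$. Take a measurable $f\geq0$ and a $\cG_t$-measurable $Y\geq0$. By the first observation, $Yf(\xi_t)$ is the sum of $\1_{\{\Gamma=\gamma\}}Yf(K(\gamma))$ over all paths $\gamma$ whose arrows belong to $\omega$. Apply the Mecke equation for each $k$, each starting point and each subset of $S$. This gives a measure $M$ on paths, not depending on $f$ or $Y$, such that
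\[
\E[Yf(\xi_t)]=\int\E\Big[\big(\1_{\{\Gamma=\gamma\}}Y\big)(\omega\cup\gamma)\;f(K(\gamma))\Big]\,M(d\gamma).
\]
For fixed $\gamma$, the first factor does not depend on the marks in $D(\gamma)$, by the second observation. The second factor depends only on those marks. So we may replace it by its mean $\bar f(\gamma)=\E f(K(\gamma))$. The Mecke equation, read backwards, turns the result into $\E[Y\bar f(\Gamma)]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dom}]
By Lemma~\ref{lem:cond}, it suffices to prove both statements for $K(\gamma)$ with $\gamma$ fixed. Keeping fewer sites infected gives a smaller process, so $\kappa^{\gamma+1}_t\subseteq\kappa^\gamma_t$. Therefore
\[
K(\gamma+1)\subseteq K(\gamma)\cup\{\gamma_t+1\}=\Xi K(\gamma).
\]
Since $K(\gamma+1)$ has the law of $K(\gamma)+1$, this proves (a). For (b), note that $\kappa^\gamma_t$ contains both $\gamma_t$ and the ordinary process with rate $\lambda$ started from $\Z$. The latter dominates $\zeta$, whose law is translation invariant.
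\end{proof}

\section{Speed gain from the external rate}\label{sec:ext}

Here we prove Proposition~\ref{prop:ext}, by showing that each forced infection is worth one step to the right. The parameters are $\lambda_e\leq\lambda_i$ throughout.

\begin{lemma}\label{lem:shift}
For every finite $S\subseteq(0,T]$ and every c\`adl\`ag $g:[0,T]\to\R$,
\[
\Pb\big(r^S_u\geq g(u)\ \forall u\leq T\big)\geq\Pb\big(r_u+|S\cap(0,u]|\geq g(u)\ \forall u\leq T\big).
\]
\end{lemma}

\begin{proof}
We use induction on $|S|$, the case $S=\emptyset$ being trivial. Let $t=\max S$ and $S'=S\setminus\{t\}$. The processes $\xi^S$ and $\xi^{S'}$ agree before time $t$, and $\xi^S_t=\Xi\xi^{S'}_t$. Neither has forced infections after time $t$. By Lemma~\ref{lem:basic}(a), the function
\[
h(A)=\Pb\big(\cR\eta^A_{u-t}\geq g(u)\ \forall u\in[t,T]\big)
\]
is increasing. The event $E=\{r^{S'}_u\geq g(u)\ \forall u<t\}$ belongs to the $\sigma$-field $\cG_t$ of $\xi^{S'}$. By the Markov property and Proposition~\ref{prop:dom}(a),
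\[
\Pb(r^S\geq g)=\E\big[\1_E\,h(\Xi\xi^{S'}_t)\big]\geq\E\big[\1_E\,h(\xi^{S'}_t+1)\big]=\Pb\big(r^{S'}\geq g-\1_{[t,T]}\big).
\]
Now apply the induction hypothesis to $S'$ and $g-\1_{[t,T]}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ext}]
Let $S$ be a Poisson process of rate $\varepsilon$, independent of $\omega$, and let $N_u=|S\cap(0,u]|$. Then $\xi^S$ is distributed as the process with parameters $(\lambda_i,\lambda_e+\varepsilon)$ started from $\Z_-$. Take $v<\alpha(\lambda_i,\lambda_e)+\varepsilon$. Apply Lemma~\ref{lem:shift} to $S\cap(0,T]$ and $g(u)=vu-k$, average over $S$, and let $T\to\infty$. This gives
\[
\Pb(r^S_u\geq vu-k\ \forall u)\geq\Pb(r_u+N_u\geq vu-k\ \forall u).
\]
The right side tends to $1$ as $k\to\infty$, by Lemma~\ref{lem:basic}(b). Hence $\liminf_u r^S_u/u\geq v$ a.s.
\end{proof}

\section{Speed gain from the internal rate}\label{sec:int}

Here we prove Proposition~\ref{prop:int}. An extra internal arrow occasionally acts as an extra infection at the boundary, and Proposition~\ref{prop:dom}(a) then applies. To add up the gains we change the rate one time interval at a time, following the classical interpolation in~\cite{D} and~\cite[Section~VI.2]{L}.

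\emph{Notation.} The process $\eta$ starts from $\Z_-$ and has parameters $(\lambda_i,\lambda_e)$. A prime indicates the parameters $(\lambda_i',\lambda_e)$. The path $\Gamma$ and the $\sigma$-fields $\cG_t$ are those of $\eta$, so $S=\emptyset$.

\begin{proof}[Proof of Proposition~\ref{prop:int}]
Fix an integer $n\geq0$ and write $x=r_n$. Let $G_n$ be the event that, during $(n,n+1]$, the marks at the sites of $[x,x+3]$ are exactly the following, in this order:
\begin{enumerate}
\item a $\lambda_e$-open arrow from $x$ to $x+1$;
\item a $\lambda_e$-open arrow from $x+1$ to $x+2$;
\item a recovery mark at $x+1$;
\item an arrow from $x$ to $x+1$ with label in $(\lambda_i,\lambda_i']$;
\item a recovery mark at $x+2$.
\end{enumerate}
Its probability $q$ is positive and does not depend on $n$. On $G_n$ we have $r_{n+1}=x$, and the path $\Gamma$ traced from time $n+1$ stays at $x$ during $[n,n+1]$. The marks that define $G_n$ then lie outside $D(\Gamma)$, so $G_n\in\cG_{n+1}$.

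Let $\chi$ have parameters $(\lambda_i',\lambda_e)$ and start at time $n$ from $\eta_n$. Then $\chi_{n+1}\supseteq\eta_{n+1}$. On $G_n$ the fourth mark is internal and acts on $\chi$, so $\chi_{n+1}\supseteq\Xi\eta_{n+1}$.

For $n<N$, let $F(A)$ be the expected rightmost site at time $N-n-1$, starting from $A$ with the primed parameters. This function is increasing, and $F(A+1)=F(A)+1$. For $0\leq k\leq N$, let $m_k$ be the expected rightmost site at time $N$ of the process from $\Z_-$ that has internal rate $\lambda_i$ until time $k$ and $\lambda_i'$ afterwards. That site lies between $r_N$ and $r_N'$, so it is integrable. The Markov property and Proposition~\ref{prop:dom}(a) give
\begin{align*}
m_n=\E F(\chi_{n+1})&\geq\E[F(\eta_{n+1});G_n^c]+\E[F(\Xi\eta_{n+1});G_n]\\
&\geq\E F(\eta_{n+1})+\Pb(G_n)=m_{n+1}+q.
\end{align*}
Summing over $n$ gives $\E r'_N=m_0\geq m_N+qN=\E r_N+qN$. Divide by $N$ and let $N\to\infty$.
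\end{proof}

\section{Stability of positive speed}\label{sec:stable}

Here we prove Proposition~\ref{prop:stable}. At any fixed time, the process seen from its boundary dominates $\hat\zeta$. So it is enough to make progress from $\hat\zeta$ over one long time interval.

\emph{Notation.} Fix $\lambda\in(\lambda_c,\lambda_i)$ and define $\zeta$ and $\hat\zeta$ with this rate. A superscript $\delta$ indicates the parameters $(\lambda_i-\delta,\lambda_e-\delta)$, where $0\leq\delta<\min\{\lambda_i-\lambda,\lambda_e\}$. Let $R^\delta_s$ be the rightmost site at time $s$ of the process started from $\hat\zeta$. Put $v=\frac12\alpha(\lambda_i,\lambda_e)>0$.

\begin{proof}[Proof of Proposition~\ref{prop:stable}]
By Proposition~\ref{prop:dom}(b), attractiveness and the Markov property,
\begin{equation}\label{eq:restart}
r^\delta_{t+s}-r^\delta_t\succcurlyeq R^\delta_s\qquad\text{for all }s,t\geq0.
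\end{equation}

We first bound the loss in one unit of time. Let $-Y$ be the rightmost site of $\hat\zeta$ with no recovery mark in $(0,1]$, so that $R^\delta_1\geq-Y$. Apply~\eqref{eq:exp} to the set of sites of $[-k,-1]$ with no such mark. This set is independent of $\zeta$ and its size is binomial with parameters $k$ and $e^{-1}$. Hence $\Pb(Y>k)$ decays exponentially, and $\sigma=(\E Y^2)^{1/2}$ is finite. By~\eqref{eq:restart}, the negative part of each increment $r^\delta_{t+1}-r^\delta_t$ has $L^2$ norm at most $\sigma$, whatever $\delta$ is.

Next we show that $\liminf_s R^0_s/s\geq2v$ a.s. By Lemma~\ref{lem:survival}, $\Pb(W_n)>0$ for some $n$. The event $\{[-n,n]\subseteq\zeta\}$ is independent of $W_n$, and it has positive probability by Harris' inequality. Since $\omega$ is ergodic under spatial shifts, there is a.s.\ some $k\leq-n$ such that the translates of both events by $k$ occur. Then $[k-n,k+n]\subseteq\hat\zeta$, and so $R^0_s\geq\cR\eta^{(-\infty,k+n]}_s$ for all $s$. The right side has speed $2v$.

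Choose $p\in(0,1)$ such that $v(1-p)>\sigma\sqrt p$, and then an integer $s$ such that $\Pb(R^0_s<vs)<p$. By~\eqref{eq:local}, we also have $\Pb(R^\delta_s<vs)<p$ for all small $\delta$. For such $\delta$ and any $j\geq0$, let $X=r^\delta_{(j+1)s}-r^\delta_{js}$. Then $\Pb(X<vs)<p$ by~\eqref{eq:restart}. On the event $\{X<vs\}$, write $X$ as a sum of $s$ unit increments and apply the Cauchy--Schwarz inequality to each. This gives
\[
\E X\geq vs(1-p)-s\sigma\sqrt p.
\]
Summing over $j$, we get $\alpha(\lambda_i-\delta,\lambda_e-\delta)\geq v(1-p)-\sigma\sqrt p>0$.
\end{proof}

This completes the proof of Theorems~\ref{thm:i}, \ref{thm:e} and~\ref{thm:crit}.

\section{Survival on the half-line}\label{sec:half}

Here we prove Theorem~\ref{thm:half}. The boundary has positive speed by Proposition~\ref{prop:ext}, and we show that the influence of the negative sites does not keep up with it.

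\emph{Notation.} Let $\chi$ be the ordinary critical process started from $(-\infty,-1]$, with these sites kept infected forever, and let $b_t=\cR\chi_t$.

\begin{lemma}\label{lem:wall}
Almost surely, $\limsup_t b_t/t\leq0$.
\end{lemma}

\begin{proof}
Let $u>0$. By~\eqref{eq:zero} and Lemma~\ref{lem:basic}(b), there is $T$ such that $\E r_T\leq uT$ for the ordinary critical process. Start that process at time $kT$ from $(-\infty,b_{kT}]$, and let $X_k$ be the displacement of its rightmost site by time $(k+1)T$. The $X_k$ are i.i.d.\ copies of $r_T$. Let $Y_k$ be the rightmost site at time $(k+1)T$ of the process $\chi$ started afresh at time $kT$. The $Y_k$ are i.i.d.\ and integrable. By additivity of the ordinary process, $b_{(k+1)T}\leq\max\{b_{kT}+X_k,Y_k\}$. With $Y_{-1}=-1$, iteration gives
\[
b_{kT}\leq\max_{0\leq j\leq k}\,(Y_{j-1}+X_j+\dots+X_{k-1}).
\]
By the strong law of large numbers, the right side is at most $ukT+o(k)$ a.s. Since $b$ moves right by unit steps at rate $\lambda_c$, we get $\limsup_t b_t/t\leq u$.
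\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Let $\eta$ be the process on $\Z_+$ started from $[0,n]$. Let $\xi$ be the process on $\Z$ with parameters $(\lambda_c,\lambda_c+\varepsilon)$ started from $(-\infty,n]$. By Lemma~\ref{lem:wall} and Proposition~\ref{prop:ext}, for large $n$ there is positive probability that $b_t<\frac12(n+\varepsilon t)\leq\cR\xi_t$ for all $t$. On this event we claim that
\[
\xi_t\setminus\chi_t\subseteq\eta_t\subseteq\xi_t\qquad\text{for all }t.
\]
While these inclusions hold, $\eta$ and $\xi$ have the same rightmost site, because $\cR\xi\notin\chi$. So an arrow into $\Z_+$ with source in $\eta$ acts on both alike. An arrow that acts on $\xi$ from a source outside $\eta$ has its source in $\chi$ and is $\lambda_c$-open, so it also acts on $\chi$. Negative sites always belong to $\chi$, and recovery marks in $\Z_+$ act on all three processes. Thus every mark preserves the inclusions, and $\eta$ survives. Finally, $[0,n]$ can be reached from any single site.
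\end{proof}

\section{Open problems}\label{sec:open}

The argument leaves two questions unanswered.
\begin{enumerate}
\item Can extinction on the critical curve, proved in~\cite{T2}, also be obtained from Lemma~\ref{lem:cond} without a block construction?
\item The proof of Proposition~\ref{prop:stable} gives no rate. Is $\alpha$ locally Lipschitz in the region $\lambda_i>\lambda_c$, $0<\lambda_e\leq\lambda_i$?
\end{enumerate}

\end{document}
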